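\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newcommand{\de}{{\rm d}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\bY}{{\mathbf{Y}}}
\newcommand{\cX}{\boldsymbol{\cal X}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hP}{\widehat{\cal P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Thermal equilibria of general Hamiltonians\\in mixed quantum-classical dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Mixed quantum-classical equilibria}
\institute{}
\maketitle

\begin{abstract}
Mixed quantum-classical (MQC) models treat part of a quantum system classically, and a basic question is whether they admit thermal equilibrium. The Ehrenfest model has a conserved hybrid entropy, but its maximum-entropy equations have been solved only for special Hamiltonians. Here we reduce these equations, for any Hamiltonian and any number $N$ of classical degrees of freedom, to an invariance condition for a finite-dimensional flow. At each fixed temperature, we prove that a generic Hamiltonian has a smooth full-rank solution near a free-energy minimum if and only if $N=1$. For $N=1$, we also construct equilibria on the whole phase-space for an open set of Hamiltonians, which includes spin-boson models with weak tunnelling. Their populations are Boltzmann weights of Floquet quasi-energies. Finally, all equilibria are saddle points of the entropy, and no continuous Casimir of the hybrid density alone extends the mean-field entropy.

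\keywords{Mixed quantum-classical dynamics \and Maximum-entropy principle \and Detailed balance \and Invariant manifold \and Generic Hamiltonian.}
\end{abstract}

\section{Introduction: the detailed balance problem}

Mixed quantum-classical (MQC) models are a standard tool in nonadiabatic molecular dynamics, where classical nuclei interact with quantum electrons. Their state is a positive-semidefinite matrix $\hP(z)$ on $\mathbb{C}^n$, $n\geq2$, depending on the classical coordinates $z=(q,p)\in\mathbb{R}^{2N}$. We write $\hP=D\hat\rho$, where $D=\Tr\hP$ is the classical density. Given a Hamiltonian matrix $\hH(z)$, the \emph{Ehrenfest model} is
\beq\label{Ehr}
\partial_tD+\operatorname{div}(D\cX)=0,\qquad
i\hbar(\partial_t+\cX\cdot\nabla)\hat\rho=[\hH,\hat\rho],\qquad
\cX=\Tr(\hat\rho\bX_{\hH}),
\eeq
with $\bX_{\hH}=(\partial_p\hH,-\partial_q\hH)$. It conserves the energy $h=\Tr\int\hP\hH\,\de q\de p$.

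At temperature $T=1/\mu>0$, the obvious candidate for equilibrium is the hybrid canonical ensemble \cite{Alonso}, given by
\[
D\propto e^{-\mu\Phi},\qquad \hat\rho_G=e^{-\mu(\hH-\Phi)},\qquad \Phi=-T\ln\Tr e^{-\mu\hH}.
\]
Since $\de\Phi=\Tr(\hat\rho_G\de\hH)$, its velocity field is $\bX_\Phi$. Hence this ensemble is steady precisely when $\{\Phi,\hH\}=0$, which rarely holds. This is one form of the \emph{detailed balance problem} \cite{Tully}. One can avoid it by changing the model, either by adding dissipation \cite{Bergold,Budini} or by using probability measures on the product of the classical and quantum state spaces \cite{Nose}.

Within the model \eqref{Ehr}, Tronci, Mart\'inez-Crespo and Gay-Balmaz \cite{TMG}, building on \cite{GBT}, found a conserved entropy and derived its maximum-entropy equations for $N=1$. They solved them when $\hH$ depends on a single phase-space function and, for pure states, when $\hH$ has constant eigenvectors. Mixed equilibria were left open even for pure-dephasing Hamiltonians. The case of a general phase-space Hamiltonian is still described as outstanding in the recent paper \cite{Bergold}.

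We show that the answer depends on the number of classical degrees of freedom. Section~\ref{sec:eq} reduces the equilibrium equations to their characteristics, for all $N$. Section~\ref{sec:one} solves them for $N=1$, locally for generic Hamiltonians and globally for an open set of Hamiltonians. Section~\ref{sec:many} proves that, for $N\geq2$, a generic Hamiltonian has no smooth full-rank equilibrium, even locally. Section~\ref{sec:beyond} rules out replacing the entropy by a continuous Casimir that depends only on $\hP$. Until then, $T$ is fixed and $\hH$ is smooth and \emph{confining}, meaning that $\Phi\to\infty$ as $|z|\to\infty$.

\section{The Ehrenfest model and its equilibrium equations\label{sec:eq}}

Following \cite{TMG}, we write $\hat\rho=WW^\dagger$, where the wave operator $W(z)\in\mathbb{C}^{n\times m}$ has unit norm for the pairing $\langle W_1,W_2\rangle=\re\Tr(W_1^\dagger W_2)$. Pure states correspond to $m=1$. With $\omega=\sum_j\de q_j\wedge\de p_j$, define
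\[
{\cal A}_B=\langle W,-i\hbar\,\de W\rangle,\qquad
\Omega=\omega+\de{\cal A}_B,\qquad \Omega^{N}=\Lambda\,\omega^{N}.
\]
The entropy of \cite{TMG} is $S=-\Tr\int\hP\ln(\hP/\Lambda)\,\de q\de p$, so that
\beq\label{free}
h-TS=\int\! D\Big(F+T\ln\frac D\Lambda\Big)\de q\de p,\qquad
F=\langle W,\hK W\rangle,\qquad \hK=\hH+T\ln\hat\rho.
\eeq
The logarithm is taken on the range of $\hat\rho$. The local free energy $F$ exceeds $\Phi$ by a relative entropy:
\beq\label{rel}
F=\Phi+T\Tr\big(\hat\rho(\ln\hat\rho-\ln\hat\rho_G)\big)\geq\Phi.
\eeq

We consider smooth normalized pairs $(D,W)$ with $D>0$, $\Lambda>0$ and $W$ of rank $\min(n,m)$. As in \cite{TMG}, an \emph{equilibrium} is a solution of the variational equations. That is, \eqref{free} is stationary under compactly supported variations preserving the normalizations. We call it \emph{thermal} if $\hat\rho$ is positive-definite, as is $\hat\rho_G$.

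\subsection{Characteristics and quasi-energies}

Varying $D$ gives $D=\Lambda e^{-\mu F}/Z$ for a constant $Z$. To vary $W$, define $\bY$ by $\iota_\bY\Omega=\de F$. If $\delta\Omega=\de\alpha$ for a compactly supported one-form $\alpha$, Stokes' theorem and the identity $N\alpha\wedge\de F\wedge\Omega^{N-1}=\alpha(\bY)\Omega^N$ give
\beq\label{stokes}
-T\!\int\! D\frac{\delta\Lambda}{\Lambda}\de q\de p
=-\frac TZ\int e^{-\mu F}\frac{\de\alpha\wedge\Omega^{N-1}}{(N-1)!}
=\int\! D\,\alpha(\bY)\,\de q\de p.
\eeq
A variation with $\langle W,\delta W\rangle=0$ has $\alpha=-2\langle\delta W,i\hbar\,\de W\rangle$ and $\delta F=2\langle\delta W,\hK W\rangle$. Stationarity therefore means that
\beq\label{Yeq}
i\hbar\,\bY\cdot\nabla W=(\hK-\lambda)W
\eeq
for a real function $\lambda$. For $N=1$ we have $\bY=\bX_F/\Lambda$, and this is the equation of \cite{TMG}. Its difficulty is that $\bY$ itself contains derivatives of $W$.

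These derivatives can be eliminated. For an arbitrary vector field $\bY$,
\beq\label{key}
\iota_\bY\Omega-\de F=\iota_{\bY-\cX}\,\omega+2\big\langle i\hbar\,\bY\cdot\nabla W-\hK W,\de W\big\rangle,
\eeq
because $\iota_\bY\de{\cal A}_B=2\langle i\hbar\bY\cdot\nabla W,\de W\rangle$ and $\de F=\iota_{\cX}\omega+2\langle\hK W,\de W\rangle$. If \eqref{Yeq} holds, the last term in \eqref{key} vanishes, since $\langle W,\de W\rangle=0$. The conditions $\iota_\bY\Omega=\de F$ and $\bY=\cX$ are then equivalent. Thus the equilibrium equations are equivalent to the quasilinear system
\beq\label{EL}
i\hbar\,\cX\cdot\nabla W=(\hK-\lambda)W,\qquad\quad D=\Lambda e^{-\mu F}/Z,
\eeq
and the first of these implies
\beq\label{ham}
\iota_{\cX}\Omega=\de F,\qquad\quad \cX\cdot\nabla(W^\dagger W)=0,\qquad\quad i\hbar\,\cX\cdot\nabla\hat\rho=[\hH,\hat\rho].
\eeq
In particular, $\cX$ preserves $\Omega$ and $F$. So $\operatorname{div}(D\cX)=0$ and $\hP$ is steady.

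The first equation in \eqref{EL} says that the graph of $W$ is invariant under
\beq\label{char}
\dot z=\Tr(\hat\rho\bX_{\hH}),\qquad\quad i\hbar\dot W=(\hK-\lambda)W.
\eeq
The multiplier $\lambda$ only affects the overall phase. On $\mathbb{R}^{2N}\times\mathbb{P}(\mathbb{C}^{n\times m})$, these are Hamilton's equations for ${\cal F}(z,W)=\langle W,\hK W\rangle$. Without backreaction or entropy, such invariant graphs are known in accelerator physics as \emph{invariant spin fields} \cite{Barber}.

Now follow a closed orbit of $\cX$, and let $\ell$ be the time average of $\lambda$. Multiplying $W$ by the periodic phase $\exp(-i\int_0^t(\lambda-\ell)\de t/\hbar)$ replaces $\lambda$ by $\ell$. The constant matrix $W^\dagger W$ has nonzero eigenvalues $r_k$, with orthonormal eigenvectors $v_k$. The periodic vectors $u_k=Wv_k/\sqrt{r_k}$ satisfy $\hat\rho u_k=r_ku_k$, and \eqref{char} gives
\beq\label{FG}
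(\hH-i\hbar\partial_t)u_k={\cal E}_ku_k,\qquad
\hat\rho=\sum_kr_ku_ku_k^\dagger,\qquad
r_k=\frac{e^{-\mu{\cal E}_k}}{\sum_je^{-\mu{\cal E}_j}},
\eeq
with ${\cal E}_k=\ell-T\ln r_k$. Detailed balance thus holds with quasi-energies in place of the eigenvalues of $\hH$. States of this form are called \emph{Floquet-Gibbs states} in the theory of driven systems \cite{Shirai}. Here, the driving is self-consistent. We have proved:

\begin{theorem}\label{thm:char}
For every $\hH$ and $N$, the equilibria are exactly the pairs $(D,W)$ satisfying \eqref{EL}. They are steady states of \eqref{Ehr}, and they have the form \eqref{FG} along each closed classical orbit.
\end{theorem}

\subsection{The saddle property}

We next ask whether equilibria actually maximize the entropy. The graph of an equilibrium is a symplectic submanifold of $\mathbb{R}^{2N}\times\mathbb{P}(\mathbb{C}^{n\times m})$. By \eqref{rel}, $F$ is not constant, so there is a point where $\cX\neq0$. Near it, the Darboux theorem gives coordinates $(x,\zeta)\in\mathbb{R}^{2N}\times\mathbb{C}^{nm-1}$ in which the graph is $\zeta=0$, with $x=z$ on it, and the symplectic form is $\Omega+\sum_j\de\re\zeta_j\wedge\de\im\zeta_j$. Invariance of the graph means that ${\cal F}=F(x)+O(|\zeta|^2)$.

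Choose a function $\xi$ with $\cX\cdot\nabla\xi>0$ on the support of a bump function $\chi$. Deform the graph to $\zeta_1=s\chi e^{ik\xi}$, keeping the probability measure fixed in the coordinates $x$. For fixed $k\in\mathbb{R}$ and small $s$, this is again an admissible pair $(D,W)$. The form $\Omega$ changes by $\de(ks^2\chi^2\de\xi/2)$. By \eqref{stokes}, the free energy changes by
\beq\label{saddle}
\frac{ks^2}2\int\! D\chi^2\,\cX\cdot\nabla\xi\,\de q\de p+O(s^2)+O(k^2s^4),
\eeq
while $h$ changes by $O(s)$, with constants independent of $k$.

Since $\Tr(\hat\rho\hH)$ is unbounded, we can restore $h$ by a mass-preserving change of $D$ of size $O(s)$, supported away from $\chi$. By stationarity, this adds only $O(s^2)$ to \eqref{saddle}. Taking $|k|$ large and then $s$ small, we obtain either sign.

\begin{proposition}
Every equilibrium has smooth, compactly supported and arbitrarily small perturbations of the same energy that increase $S$, and others that decrease it.
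\end{proposition}
The principle of \cite{TMG} must therefore be read as one of stationary entropy.

\subsection{Rest points and generic Hamiltonians\label{sec:gen}}

A \emph{local equilibrium} is a solution $W$ of the first equation in \eqref{EL}, with $\Lambda>0$, defined near a local minimum point of $F$. By \eqref{rel}, $F$ attains its minimum for every equilibrium, so every equilibrium restricts to a local one.

Let $\hA^\circ$ denote the traceless part of $\hA$. The rest points of \eqref{char} with $\hat\rho>0$ are the zeros of the map
\beq\label{rest}
(z,\hat\rho)\mapsto\big(\Tr(\hat\rho\bX_{\hH}),\,\hK^\circ\big),\qquad\quad \hK^\circ=T(\ln\hat\rho-\ln\hat\rho_G)^\circ.
\eeq
The map $\hat\rho\mapsto(\ln\hat\rho)^\circ$ is a diffeomorphism from positive density matrices to traceless Hermitian matrices. Also, the first component of \eqref{rest} equals $\bX_\Phi$ when $\hat\rho=\hat\rho_G$. Hence the zeros are the pairs $(z_*,\hat\rho_G(z_*))$ with $\de\Phi(z_*)=0$, and \emph{the differential of \eqref{rest} is invertible at a zero whenever $\de^2\Phi(z_*)$ is nondegenerate}.

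To define genericity, fix any confining Hamiltonian and consider the Baire space of its perturbations by Hermitian Schwartz functions. A property is \emph{generic} if it holds outside a countable union of closed sets with empty interior.

Since $\hH=\hH^\circ+\Phi+T\ln\Tr e^{-\mu\hH^\circ}$, we may treat $\hH^\circ$ and $\Phi$ as independent data. Let $J_k$ be the space of pairs of Taylor polynomials $(j^k\hH^\circ,j^{k+1}\Phi)$ at a point. Call a subset of $J_k$ \emph{thin} if it is covered by countably many smooth images of manifolds of dimension less than $\dim J_k-2N$.

\emph{The jets of a generic Hamiltonian avoid a given thin set at every point.} This is Thom's transversality argument \cite{Hirsch}. Indeed, restrict $z$ to a closed ball and the parameter $c$ of the thin set to a compact set. The offending Hamiltonians then form a closed set. Add to $(\hH^\circ,\Phi)$ polynomials of degrees $(k,k+1)$, cut off outside the ball. The polynomials that leave the Hamiltonian in this set are smoothly parametrized by $(z,c)$, so they have measure zero. The set therefore has empty interior.

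The jets with $\de\Phi=0$ have codimension $2N$. The zeros of an analytic function that vanishes on no open set lie in countably many hypersurfaces. Applying this to a determinant and a discriminant, we find that generically
\beq\label{G1}
\de\Phi(z_*)=0\ \ \Longrightarrow\ \ \det\de^2\Phi(z_*)\neq0\ \text{ and }\ \hH(z_*)\text{ has simple spectrum.}
\eeq

\section{Equilibrium states with one classical degree of freedom\label{sec:one}}

For $N=1$, the regular levels of $F$ consist of closed orbits. We therefore build equilibria out of periodic solutions of \eqref{char}, adapting the Lyapunov-Schmidt proof of the Lyapunov centre theorem; see \cite{MHO} for that theorem.

\subsection{Local equilibria of general Hamiltonians\label{sec:loc}}

Assume \eqref{G1} and let $z_*$ minimize $\Phi$. Choose a basis in which $r_*=\hat\rho_G(z_*)$ is diagonal. We write $W=e^{iw}\sqrt r\,e^{i\theta}$, where $w$ is Hermitian with zero diagonal, $r$ and $\theta$ are real and diagonal, $\Tr r=1$ and $\Tr\theta=0$. Along \eqref{char}, $r$ is constant and
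\[
i\hbar\,e^{-iw}\partial_te^{iw}-\hbar\dot\theta=e^{-iw}\hK e^{iw}-\lambda .
\]
For small $w$, this determines $\dot w$, $\dot\theta$ and $\lambda$. With $x=(z-z_*,w)$, we obtain
\[
\dot x={\cal V}(x,r),\qquad\quad\dot\theta={\cal U}(x,r).
\]
The linearization at $(0,r_*)$ has $-\hbar(\delta\dot w+\delta\dot\theta)=\delta\hK^\circ$. By Section~\ref{sec:gen}, the differential of $({\cal V},{\cal U})$ is invertible there.

At fixed $r$, the field ${\cal V}$ is Hamiltonian on the product of $\mathbb{R}^2$ and the unitary orbit of $r$, with energy $E=\Tr(\hat\rho\hH)$. By \eqref{rel}, $E(\cdot,r_*)$ has a nondegenerate minimum at $x=0$. Hence $L=\partial_x{\cal V}(0,r_*)$ splits into rotations of symplectically orthogonal planes, with frequencies $\nu_j>0$.

Generically, no ratio $\nu_i/\nu_j$ with $i\neq j$ is an integer. Indeed, for each integer $l\geq1$, the product $\prod_{i\neq j}(\nu_i^2-l^2\nu_j^2)$ is analytic on the connected set of jets in $J_1$ with $\de\Phi=0$, $\de^2\Phi>0$ and simple spectrum. It is nonzero for an uncoupled Hamiltonian with suitably chosen frequency and levels, so its zero set is thin.

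We must select a plane that gives a graph with $\Lambda>0$. Let $P_j$ and $P_C$ be the symplectic projections onto the $j$th plane and the classical plane. On the $j$th plane, $P_jP_CP_j$ is symplectically self-adjoint, so it is a scalar $c_j$. There, $\omega$ equals $c_j$ times the full symplectic form. Since $\sum_jc_j=\frac12\Tr P_C=1$, some $c_j$ is positive. Let $\nu$ be its frequency, and let $\mathbf e\neq0$ satisfy $L\mathbf e=-i\nu\mathbf e$.

For $a\in\mathbb{C}$ small and $\varpi$ near $\nu$, consider $2\pi$-periodic $C^1$ loops
\[
x(\phi)=\re(ae^{-i\phi}\mathbf e)+y(\phi),\qquad\quad\phi=\varpi t,
\]
where the Fourier coefficient of $e^{-i\phi}$ in $y$ has no component along $\mathbf e$ in the eigenbasis of $L$. We solve
\beq\label{LS}
\varpi\partial_\phi x-{\cal V}(x,r)=\re(fe^{-i\phi}\mathbf e),\qquad\quad\oint{\cal U}(x,r)\,\de\phi=0
\eeq
for $y$, $r$ and $f\in\mathbb{C}$. The linearization at $(a,\varpi)=(0,\nu)$ is Fredholm of index zero. It is injective on the constant mode because the differential of $({\cal V},{\cal U})$ is invertible, and on the other modes by nonresonance. The implicit function theorem gives a unique small solution, smooth in $(a,\varpi)$, with
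\[
y=O(|a|^2),\qquad r=r_*+O(|a|^2),\qquad f=-i(\varpi-\nu)a+O(|a|^2).
\]

By uniqueness, replacing $a$ by $ae^{-i\alpha}$ shifts $\phi$ by $\alpha$ and multiplies $f$ by $e^{-i\alpha}$. A smooth even function of a real variable is a smooth function of its square, also in the presence of parameters \cite{Whitney}. Hence $f=a\,g(|a|^2,\varpi)$ with $g$ smooth. The equation $\im g=0$ now determines $\varpi$ as a smooth function of $|a|^2$. With this choice, $\de E({\cal V})=0$ and \eqref{LS} give
\[
0=\oint\de E(\varpi\partial_\phi x)\,\de\phi=g\oint\de E\big(\re(ae^{-i\phi}\mathbf e)\big)\de\phi=g\big(C|a|^2+O(|a|^3)\big),
\]
where $C>0$. So $g=0$, and the loops are true orbits.

The second equation in \eqref{LS} lets us take $\theta$ to be the periodic primitive of ${\cal U}/\varpi$ with zero mean. Evaluation at $\phi=0$ gives a smooth map $a\mapsto(z,W)$ that sends the circles $ae^{-i\varpi t}$ to solutions of \eqref{char}. Since $c_j\neq0$, its image is a graph near $z_*$. At $z_*$ we have $\de r=0$, so $\theta$ does not contribute to $\Omega$ and $\Lambda(z_*)=1/c_j>0$. Finally, $F$ has a nondegenerate minimum at $z_*$ by \eqref{rel}.

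\begin{theorem}\label{thm:loc}
For $N=1$, a generic Hamiltonian has a local thermal equilibrium around each minimum point of $\Phi$.
\end{theorem}
No smallness of the quantum-classical coupling is required.

\subsection{Global equilibria of spin-boson type}

We now construct equilibria on the whole plane for
\beq\label{SB}
\hH=\frac\nu2(q^2+p^2)+q\hA+\hB+\hV(q,p).
\eeq
Here $\nu>0$, the matrices $\hA$ and $\hB$ are constant and diagonal with entries $A_k$ and $B_k$, and $\hV$ is an arbitrary smooth Hermitian function. Let $\epsilon$ be the supremum of $\hV$ and its derivatives up to order three. Fix $1\leq m\leq n$ and set
\[
\Phi_m(q)=\frac\nu2q^2-T\ln\sum_{k\leq m}e^{-\mu(qA_k+B_k)}.
\]
We assume that there is a point $q_*$ for which the levels $E_k=q_*A_k+B_k$ satisfy
\beq\label{nonres}
\Phi_m'(q_*)=0,\qquad\Phi_m''(q_*)\neq0,\qquad E_j-E_k\notin\hbar\nu\mathbb{Z}\quad(j\neq k).
\eeq

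When $\hV=0$, substitution in \eqref{EL} verifies the explicit solution
\beq\label{W0}
W_0=e^{ip\hA/\hbar\nu}\sqrt{r_*},\qquad\Lambda=1,\qquad D\propto e^{-\mu\nu((q-q_*)^2+p^2)/2}.
\eeq
Here $r_*$ is the diagonal $n\times m$ matrix of normalized weights $e^{-\mu E_k}$, $k\leq m$. This already gives mixed equilibria for pure dephasing with linear coupling. To continue it to $\hV\neq0$, we need estimates that are uniform in the amplitude of the orbit.

Identify $z=q+ip$ and consider loops $z=q_*+ae^{-i\phi}+y(\phi)$. Now $a\in\mathbb{C}$ is arbitrary, while $y$ is small in $C^1$ and has no $e^{-i\phi}$ component. The periodic unitary transformation
\[
G=\exp\big(i\hA\im(be^{-i\phi})/\hbar\big),\qquad\quad b=a/\varpi,
\]
removes the large term $\re(ae^{-i\phi})\hA$ from the Schr\"odinger equation along the loop. Dropping the scalar part of $\hH$ and writing $u_k=G\tilde u_k$, the Floquet problem becomes
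\[
\big((q_*+\re y)\hA+\hB+G^\dagger\hV(z)G-i\hbar\varpi\partial_\phi\big)\tilde u_k={\cal E}_k\tilde u_k.
\]
By \eqref{nonres}, the monodromy matrix has simple eigenvalues when $y$, $\epsilon$ and $\varpi-\nu$ are small. We thus obtain quasi-energies ${\cal E}_k$ near $E_k$, and orthonormal periodic $\tilde u_k$ near the basis vectors, all smooth in the data. We fix phases by requiring the $k$th component of $\tilde u_k$ to have positive mean.

Define $\hat\rho$ by \eqref{FG}, summing over $k\leq m$. The remaining equation is $i\dot z=\nu z+\Gamma$, where $\Gamma=\Tr\big(\hat\rho(\hA+\partial_q\hV+i\partial_p\hV)\big)$. If $f$ denotes the coefficient of $e^{-i\phi}$ in $\Gamma$, it splits into
\beq\label{LS2}
(\nu-i\varpi\partial_\phi)y+\nu q_*+\Gamma=fe^{-i\phi},\qquad\quad f=(\varpi-\nu)a.
\eeq

We solve the first equation with $b$ treated as an independent parameter. For $\hV=0$, it does not involve $(a,b)$ and is solved by $y=0$. Its linearization is
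\[
y\mapsto(\nu-i\varpi\partial_\phi)y+(\Phi_m''(q_*)-\nu)\re y_0,
\]
where $y_0$ is the mean of $y$. For $\varpi$ near $\nu$, this is an isomorphism from $C^1$ to $C^0$ loops without the mode $e^{-i\phi}$. The parameters $(a,b)$ enter only through $G^\dagger\hV G$ and $G^\dagger\nabla\hV G$. These terms and their first two derivatives in $(y,a,b)$ are $O(\epsilon)$, uniformly on $\mathbb{C}^2$. The contraction principle therefore gives a unique small solution for all $(a,b)$, smooth in the parameters. Moreover, $y$, $f$ and the deviations of $r_k$ and $\tilde u_k$ from their unperturbed values are uniformly $O(\epsilon)$, together with their first two derivatives in $(a,b,\varpi)$.

Now restore $b=a/\varpi$. As in Section~\ref{sec:loc}, $g=f/a$ is a smooth function of $|a|^2$ and $\varpi$. Direct division for $|a|\geq1$ and Taylor's formula for $|a|\leq1$ give
\[
|g|+|\nabla_ag|\leq\frac{C\epsilon}{1+|a|},\qquad\quad|\partial_\varpi g|\leq C\epsilon .
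\]
Hence $\varpi=\nu+\re g$ has a unique smooth solution near $\nu$, and
\beq\label{freq}
|\varpi-\nu|+|\nabla_a\varpi|\leq C'\epsilon/(1+|a|).
\eeq
The loops then satisfy $\nu z+\Gamma=i\dot z+i(\im g)ae^{-i\phi}$. Since $i\hbar\partial_t\hat\rho=[\hH,\hat\rho]$, the time derivative of $\Tr(\hat\rho\hH)$ is $\re\big(\overline{(\nu z+\Gamma)}\,\dot z\big)$. Its mean is $-\varpi|a|^2\im g$, and it vanishes by periodicity. So both equations in \eqref{LS2} hold.

It remains to evaluate $z$ and $W=(\sqrt{r_1}u_1,\dots,\sqrt{r_m}u_m)$ at $\phi=0$. By \eqref{freq}, $b-a/\nu$ is $O(\epsilon)$ in the uniform $C^1$ norm as a function of $a$. The same then holds for $z-q_*-a$, so $a\mapsto z$ is a diffeomorphism of the plane. It also holds for $W-W_0$ as a function of $z$, so $\Lambda=1+O(\epsilon)>0$. The graph of $W$ consists of solutions of \eqref{char}, and $\Lambda e^{-\mu F}$ has Gaussian decay by \eqref{rel}. Theorem~\ref{thm:char} now yields:

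\begin{theorem}\label{thm:glob}
Assume \eqref{nonres}. There is $\epsilon_0>0$ such that every Hamiltonian \eqref{SB} with $\epsilon<\epsilon_0$ has an equilibrium of rank $m$ on all of $\mathbb{R}^2$. Its wave operator differs from \eqref{W0} by $O(\epsilon)$ in the uniform $C^1$ norm.
\end{theorem}

This covers both pure ($m=1$) and thermal ($m=n$) states. The spin-boson model has $\hA=\gamma\widehat\sigma_z$, $\hB=\eta\widehat\sigma_z$ and $\hV=\Delta\widehat\sigma_x$. For $m=2$, the critical points are given by $\eta=E_1-(\gamma^2/\nu)\tanh(\mu E_1)$, and \eqref{nonres} excludes only a discrete set of values of $E_1$. Thus, for any coupling $\gamma$ and any bias $\eta$ outside a discrete set, a thermal equilibrium exists for all sufficiently small $\Delta$. When $\gamma\Delta\neq0$, this model belongs to neither class solved in \cite{TMG}.

\section{Absence of equilibrium states in higher dimensions\label{sec:many}}

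Let $N\geq2$. By \eqref{ham}, the populations of an equilibrium are first integrals of a Hamiltonian flow. We show that this generically forces a continuous family of periodic orbits with equal actions, which a generic Hamiltonian cannot have. The underlying idea is Poincar\'e's obstruction to integrability; see \cite{MM}. Generic non-integrability theorems do not apply directly, because here both $F$ and $\Omega$ depend on the unknown $W$.

\subsection{Normal form at the free-energy minimum}

Assume \eqref{G1}, and let $W$ be a local thermal equilibrium whose minimum point is placed at $z=0$. By \eqref{ham}, $\cX(0)=0$. Since $W$ has a right inverse, \eqref{EL} gives $\hK(0)=\lambda(0)$, so the origin is a rest point.

Let $L$ now denote the linear part of $\cX$. If $Lv=0$, differentiating \eqref{EL} along $v$ gives $\partial_v\hK^\circ=0$. Then $(v,\partial_v\hat\rho)$ lies in the kernel of the differential of \eqref{rest}, and $v=0$. Thus $L$ is invertible. It follows that $\de^2F(0)>0$, and that every first integral of $\cX$ has zero differential at the origin.

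Near the origin, $W^\dagger W$ has simple positive eigenvalues $r_1>\dots>r_n$. Choose the $m\times n$ matrix $Q$ of corresponding orthonormal eigenvectors as a smooth function of $W^\dagger W$. The $r_k$ and $Q$ are first integrals. Therefore $WQ$ solves \eqref{EL} with the same $\hat\rho$, and $\de Q(0)=0$ shows that it has the same $\Omega(0)$. It is again a local equilibrium. After multiplying it by a constant unitary matrix on the right and by a phase function, we may assume that
\beq\label{gauge}
W=e^{i\Xi}\sum_k\sqrt{r_k}\,\Pi_k,\qquad\quad\Xi=\Xi^\dagger,\quad\Tr\Xi=0,\quad\Xi(0)=0,
\eeq
where the $\Pi_k$ are the spectral projections of $\hat\rho(0)$.

The key point is that the equilibrium determines the Hamiltonian. Indeed, $\iota_{\cX}\Omega=\de F$ determines $\cX$ from $W$ and $F$. Then \eqref{EL} gives
\beq\label{recon}
\hH^\circ=i\hbar(\cX\cdot\nabla e^{i\Xi})e^{-i\Xi}-T(\ln\hat\rho)^\circ,
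\eeq
and \eqref{rel} gives $\Phi$. These formulas make sense for any $W$ of the form \eqref{gauge} with $\Omega(0)$ nondegenerate, and any $F$ with $\de F(0)=0$. They express $(j^k\hH^\circ,j^{k+1}\Phi)$ as a smooth function of
\beq\label{data}
\big(\hat\rho(0),\,j^k\Xi,\,j^{k+1}F\big)
\eeq
and $j^kr$. No higher derivatives occur, because $\de F$ and $\cX$ vanish at the origin and the relative entropy has zero differential where $\hat\rho=\hat\rho_G$. The data \eqref{data} contain exactly $\dim J_k-2N$ parameters.

Take first $k=1$. Since $\de r(0)=0$, there are no further parameters. Let $\boldsymbol\nu=(\nu_1,\dots,\nu_N)$ be the frequencies of $L$. The product of $l\cdot\boldsymbol\nu$ over $l\in\mathbb{Z}^N$ with $0<\sum|l_j|\leq4$ is a symmetric polynomial in the $\nu_j^2$, hence analytic in \eqref{data}. Varying $\de^2F(0)$ shows that it vanishes on no open set. Its zeros thus produce a thin subset of $J_1$. So, for generic $\hH$, no local thermal equilibrium has a resonance of order four or less.

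The Birkhoff normal form theorem \cite{MHO} then gives Darboux coordinates for $\Omega$, with associated actions $I$ and angles $\phi$, in which
\beq\label{BNF}
F=F(0)+\boldsymbol\nu\cdot I+\tfrac12I\cdot\beta I+O(|z|^5),\qquad
r_k=r_k(0)+\kappa_k\cdot I+O(|z|^4).
\eeq
Here $\beta$ is a symmetric matrix, $\kappa_k\in\mathbb{R}^N$ and $\sum_k\kappa_k=0$. The second expansion holds because, in these coordinates, the quadratic and cubic terms of a first integral are invariant under the linear flow. We claim that, for generic $\hH$, every equilibrium of the form \eqref{gauge} satisfies
\beq\label{twist}
\det\beta\neq0,\qquad\quad\kappa_1\text{ and }\boldsymbol\nu\text{ are linearly independent.}
\eeq

To prove this, we count parameters for jets of order three. In the original coordinates, the quadratic part $r^{(2)}$ is determined by $\kappa$ and the first-order data. The cubic part is determined by
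\[
Lz\cdot\nabla r^{(3)}=-\cX^{(2)}\cdot\nabla r^{(2)},
\]
since $Lz\cdot\nabla$ is invertible on cubic forms and $\cX^{(2)}$ involves only $j^2W$ and $j^3F$. Thus $j^3r$ adds the $(n-1)N$ parameters $\kappa$ to \eqref{data}.

The same number can be removed by a change of gauge. Multiply $W$ on the right by $\exp(i\sum_k\theta_k\Pi_k)$, where $\theta_k=c_k\cdot I$ and $\sum_kc_k=0$. This adds $\hbar\sum_k\de r_k\wedge\de\theta_k$ to $\Omega$. Since $\cX\cdot\nabla r_k=0$ and $\cX\cdot\nabla\theta_k=O(|z|^5)$, it leaves $\Omega(0)$, $j^3\cX$ and the reconstructed element of $J_3$ unchanged. It therefore leaves $\boldsymbol\nu$, $\beta$ and $\kappa$ unchanged too. On the other hand, it adds $c_k\cdot I$ to $\Tr(\Pi_k\Xi)$ at quadratic order. We may thus require the quadratic part of each $\Tr(\Pi_k\Xi)$ to have zero average under the linear flow. These are $(n-1)N$ independent linear conditions.

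The remaining parameters form a manifold of dimension $\dim J_3-2N$. On it, the condition that $\kappa_1$ be parallel to $\boldsymbol\nu$ has codimension $N-1$, which is positive because $N\geq2$. The condition $\det\beta=0$ also has positive codimension. Indeed, adding a quartic form to $F$ adds its average over the angles to the normal form, so that $\beta$ is a submersion onto the symmetric matrices. The failure of \eqref{twist} therefore produces a thin subset of $J_3$, which proves the claim.

\subsection{A family of periodic orbits}

We first find one periodic orbit, by the method of Birkhoff and Lewis \cite{BL}. Set $I=\epsilon^2u$, with $u$ in a closed ball $U$ inside the open positive orthant. The rescaled Hamiltonian is $\boldsymbol\nu\cdot u+\frac12\epsilon^2u\cdot\beta u+O(\epsilon^3)$, with the remainder estimated in $C^2$. Apply Gronwall's inequality in the rotating angles $\phi-\boldsymbol\nu t$. For fixed $M$, the flow over the time $\tau=M/\epsilon^2$ is then
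\[
\phi'=\phi+\tau\boldsymbol\nu+M\beta u+O(\epsilon),\qquad\quad u'=u+O(\epsilon),
\]
with remainders estimated in $C^1$.

Let $U'$ be a smaller concentric ball. Since $\beta$ is invertible, we can fix $M$ so that $M\beta U'$ contains a closed cube of side $2\pi$. For each $\epsilon$, there are then $u_0\in U'$ and $l\in\mathbb{Z}^N$ with $\tau\boldsymbol\nu+M\beta u_0=2\pi l$. For small $\epsilon$, the contraction principle gives a smooth torus $u=u(\phi)=u_0+O(\epsilon)$ on which $\phi'=\phi+2\pi l$. The flow is Hamiltonian, so $u'\cdot\de\phi'-u\cdot\de\phi$ is exact. On the torus this form equals $(u'-u)\cdot\de\phi$, and it vanishes at a maximum of its primitive. That point lies on a $\tau$-periodic orbit $\gamma$ of $\cX$.

By \eqref{BNF} and \eqref{twist}, $\de r_1$ and $\de F$ are independent along $\gamma$ for small $\epsilon$. Let $\psi_s$ be the Hamiltonian flow of $r_1$ with respect to $\Omega$. It preserves $F$, commutes with the flow of $\cX$, and is not tangent to $\gamma$. Being Hamiltonian, it also preserves loop integrals of $p\cdot\de q-{\cal A}_B$, whose differential is $-\Omega$. Hence, for small $s\neq0$, the curves $\gamma$, $\psi_s\gamma$ and $\psi_{2s}\gamma$ are three disjoint $\tau$-periodic orbits with the same action
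\beq\label{action}
\oint(p\cdot\de q-{\cal A}_B)-\tau F.
\eeq

\subsection{Coincidence of actions}

As in the derivation of \eqref{FG}, each of these orbits lifts to a periodic solution of \eqref{char} with $\|W\|=1$ and constant $\lambda=\ell$. Call such a solution, with $W$ invertible, a \emph{cycle}. The phase used in the lift has zero winding, so it does not change \eqref{action}. Cycles are defined by $\hH$ alone, with no reference to an equilibrium. We show that a generic Hamiltonian has no three cycles with a common period, equal actions and disjoint classical projections.

Cycles solve Hamilton's equations on an open subset of $\mathbb{R}^{2N}\times\mathbb{C}^{n\times n}$, with
\[
\Theta=p\cdot\de q+\langle W,i\hbar\,\de W\rangle,\qquad\quad
{\cal F}_\ell=\langle W,\hK W\rangle-(T+\ell)(\|W\|^2-1)
\]
as symplectic potential and Hamiltonian. Follow the trajectory from a point $x=(z,W)$ for a time $\tau>0$, and close it with a straight segment. Integrating over this loop defines a smooth function
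\[
\mathscr{A}(x,\ell,\tau)=\oint\Theta-\tau{\cal F}_\ell(x),
\]
which equals \eqref{action} on a cycle. Consider its variation at a cycle, with $\tau$ fixed. The interior terms vanish by Hamilton's equations, and the boundary terms of the trajectory cancel the variation of the segment. Hence $\partial_x\mathscr{A}=0$ and $\partial_\ell\mathscr{A}=\tau(\|W\|^2-1)=0$.

Fix an integer $R\geq1$ and three disjoint compact sets $K_1,K_2,K_3\subset\mathbb{R}^{2N}$. Let $\mathscr{N}$ be the set of Hamiltonians having a cycle over each $K_j$, with equal actions, a common period $\tau\in[1/R,R]$, $|\ell_j|\leq R$ and $\hat\rho\geq1/R$. This set is closed, by compactness and continuous dependence of solutions.

To see that it has empty interior, perturb a given $\hH$ by a compactly supported scalar function equal to a constant $c_j$ near $K_j$. The cycles over $K_j$ remain the same curves, with $\ell$ shifted by $c_j$ and the action shifted by $-\tau c_j$. If the perturbed Hamiltonian lies in $\mathscr{N}$, with common action $\sigma$, then $(c_1,c_2,c_3)$ is the value of the smooth map
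\[
(x_1,\ell_1,x_2,\ell_2,x_3,\ell_3,\tau,\sigma)\ \mapsto\ \Big(\frac{\mathscr{A}(x_j,\ell_j,\tau)-\sigma}\tau\Big)_{j=1,2,3}
\]
at three cycles of $\hH$. At such a point only the derivatives in $\tau$ and $\sigma$ can be nonzero, so the rank is at most two. By Sard's theorem \cite{Hirsch}, these values have measure zero in $\mathbb{R}^3$. Thus arbitrarily small perturbations of $\hH$ lie outside $\mathscr{N}$.

It suffices to take the $K_j$ to be finite unions of closed balls with rational centres and radii, so only countably many sets $\mathscr{N}$ are needed. A Hamiltonian with the generic properties used above and with a local thermal equilibrium must lie in one of them. This completes the proof of:

\begin{theorem}\label{thm:no}
Let $N\geq2$, $n\geq2$ and $T>0$. A generic Hamiltonian has no local thermal equilibrium at temperature $T$, for any size $m\geq n$ of the wave operator. In particular, it has no thermal equilibrium.
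\end{theorem}

Together with Theorem~\ref{thm:loc}, this shows that a generic Hamiltonian has a local thermal equilibrium if and only if $N=1$. Likewise, Theorem~\ref{thm:glob} gives a nonempty open set of Hamiltonians with global thermal equilibria for $N=1$, while no such open set exists for $N\geq2$.

\section{Beyond the wave-operator entropy\label{sec:beyond}}

The entropy $S$ depends on the choice of $W$, and not only on $\hP$. One might hope to escape Theorem~\ref{thm:no} with an entropy $C(\hP)$ that is free of this choice. Following \cite{TMG}, such a functional should be a Casimir, hence conserved by \eqref{Ehr} for every $\hH$. On products $\hP=D\hat\varrho$ with constant $\hat\varrho$, it should also reduce to
\beq\label{MF}
-\Tr(\hat\varrho\ln\hat\varrho)-\int\! D\ln D\,\de q\de p.
\eeq

Let $\hat\varrho>0$ be diagonal, with entries $\varrho_k$ and coordinate projections $\Pi_k$. For a smooth compactly supported function $f$ and small $\epsilon$, take
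\[
\hat\rho=\hat\varrho+\epsilon f(\Pi_1-\Pi_2),\qquad\quad\hH=\epsilon^{-1}p_1(\Pi_1-\varrho_1).
\]
Then $\cX=f\partial_{q_1}$, and \eqref{Ehr} becomes
\[
\partial_tf+f\partial_{q_1}f=0,\qquad\quad\partial_tD+\partial_{q_1}(fD)=0.
\]
This system does not contain $\epsilon$ and has smooth solutions for short times. If $C$ is conserved and continuous as $\epsilon\to0$, then $C(D\hat\varrho)$ is constant in time. But the time derivative of \eqref{MF} is $\int D\,\partial_{q_1}f\,\de q\de p$, which is nonzero for suitable initial data. We conclude:

\begin{proposition}
No Casimir $C(\hP)$ that is continuous along smooth compactly supported variations reduces to \eqref{MF} on product states.
\end{proposition}

This also applies to the Koopman model of \cite{JGM}, which has the same Poisson bracket and hence the same Casimirs. The equilibria of that model are not treated here. Within Ehrenfest dynamics, Theorem~\ref{thm:no} does not exclude rank-deficient or nonsmooth equilibria, nor steady states that are not critical points of \eqref{free}, and its exceptional set may depend on $T$. For $N=1$, it remains open which of the local equilibria of Theorem~\ref{thm:loc} extend to the whole plane outside the regime of Theorem~\ref{thm:glob}.

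\end{document}
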